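\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.3in]{geometry}

\newtheorem{defn}{Definition}[section]
\newtheorem{thm}[defn]{Theorem}
\newtheorem{prop}[defn]{Proposition}
\newtheorem{lem}[defn]{Lemma}
\numberwithin{equation}{section}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\C}{\mathbb C}
\newcommand{\Pj}{\mathbb P}
\newcommand{\M}{\mathcal M}
\newcommand{\B}{\mathcal B}
\newcommand{\Tb}{T_{\rm bif}}
\newcommand{\supp}{{\rm supp}\,}

\title[Stability for rational maps with indeterminacy]{Stability and bifurcations for rational maps of $\Pj^k$ with indeterminacy points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We attach a bifurcation current to holomorphic families of rational maps of $\Pj^k$ with large topological degree. It vanishes exactly when the equilibrium measures move holomorphically, when the repelling cycles are asymptotically stable, and when there are no Misiurewicz parameters. Lyapunov exponents no longer detect these properties.
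\end{abstract}
\maketitle

{\small\noindent\emph{Key Words}: meromorphic dynamics, bifurcation currents, holomorphic motions.}

\section{Introduction and results}

For rational functions of one variable, the persistence of repelling cycles, the holomorphic motion of Julia sets and the passivity of critical points are the same property \cite{MSS,L}. DeMarco \cite{DeM} showed that it fails precisely on the support of $dd^cL$, where $L$ is the Lyapunov exponent of the equilibrium measure. Berteloot, Bianchi and Dupont \cite{BBD,BB} carried this picture over to endomorphisms of $\Pj^k$ (see also \cite{BBu}), and Bianchi \cite{Bi} to polynomial-like maps. Dujardin and Lyubich \cite{DL} developed a stability theory for polynomial automorphisms of $\C^2$. We refer to \cite{Du} for a survey.

In all these works the maps are holomorphic near the support of the equilibrium measure. We treat here rational maps of large topological degree, whose indeterminacy points may move through that support. The ergodic theory of a single such map is well understood \cite{RS,G,DS,DNT}. To our knowledge there was no stability theory for their families.

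Let $\La$ be a connected complex manifold. A \emph{holomorphic family of rational maps} $(f_\la)_{\la\in\La}$ of $\Pj^k$ is given, locally in $\La$, by $k+1$ homogeneous polynomials without common factor, with holomorphic coefficients, which do not all vanish identically at any parameter. Their common zero set is denoted $I\subset\La\times\Pj^k$. We assume throughout that every $f_\la$ is dominant, of the same topological degree $D$, and that
\begin{equation}\label{hyp}
\delta<D,
\end{equation}
where $\delta$ is the degree of the push-forward of a generic hyperplane by a generic $f_\la$. If a very general member of a family has large topological degree, then \eqref{hyp} holds for an iterate of the family. When $k=2$, $\delta$ is the algebraic degree. Newton's method for two quadratic equations, for which $\delta=3$ and $D=4$ generically \cite{HP}, is an example. We write $\mu_\la$ for the equilibrium measure of $f_\la$.

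The inverse of $f$ is a $D$-valued map on $\La\times\Pj^k$, which is branched along a hypersurface $\B_0$. We denote by $\B_n$ the divisor obtained by pushing $\B_0$ forward $n$ times, and by $S$ the support of $\B_0+\B_1$. Outside $S$ the inverse splits locally into $D$ holomorphic \emph{branches}. A \emph{branch of order $n$} is a composition of $n$ of them. Precise definitions are given in Section~\ref{SecCurrent}.

\begin{thm}\label{ThmCurrent}
Let $p:\La\times\Pj^k\to\La$ be the projection. There is a positive closed $(1,1)$-current $\Tb$ on $\La$, with continuous local potentials, such that $D^{-n}[\B_n]\to p^*\Tb$. If $B_n$ is a local equation of $\B_n$, homogeneous in $z$, then
\begin{equation}\label{formula}
(D-\delta)\,\Tb=dd^c_\la\int_{\Pj^k}\log\Big|\frac{B_1(\la,z)}{B_0(\la,z)^\delta}\Big|\,d\mu_\la(z).
\end{equation}
\end{thm}

We will compare the vanishing of $\Tb$ with three dynamical properties. We say that a map $\gamma$ from a subset of $\La$ to $\Pj^k$ \emph{avoids} a set when its graph does.

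\begin{defn}
Let $\la_0\in\La$. A \emph{measurable holomorphic motion} over $\La$ is a measurable family of holomorphic maps $\gamma_x:\La\to\Pj^k$, defined for $\mu_{\la_0}$-almost every $x$, such that
\begin{itemize}
\item[1)] $\gamma_x(\la_0)=x$ and $\gamma_x$ avoids $S$;
\item[2)] for every $\la$, the map $x\mapsto\gamma_x(\la)$ is an isomorphism between the measure preserving systems $(f_{\la_0},\mu_{\la_0})$ and $(f_\la,\mu_\la)$.
\end{itemize}
\end{defn}

\begin{defn}
Let $\La'\subset\La$ be a domain. A holomorphic map $\gamma:\La'\to\Pj^k$ is a \emph{repelling graph of period $n$} if it is fixed by a branch of order $n$ whose derivative at $\gamma(\la)$ has spectral radius less than $1$ for every $\la$, and if the graphs of its cycle avoid $S$ and are not contained in $I$.

The repelling cycles are \emph{asymptotically stable} if, for every domain $\La'\Subset\La$ and every $\epsilon>0$, some normal family of maps $\La'\to\Pj^k$ contains at least $(1-\epsilon)D^n$ repelling graphs of period $n$ for all large $n$.
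\end{defn}

Outside a proper analytic set of parameters, the value of a repelling graph is a repelling periodic point in the usual sense. Each $f_\la$ has $D^n+o(D^n)$ such points \cite{DNT}.

\begin{defn}
A parameter $\la_0$ is \emph{Misiurewicz} if $f_{\la_0}$ has a repelling periodic point in $\supp\mu_{\la_0}$, with orbit outside $I$, whose local continuation $x(\la)$ has the following property: for some $n$, the graph of $x$ meets $\B_n$ over $\la_0$ and is not contained in $\B_n$.
\end{defn}

Here is our main result.

\begin{thm}\label{Main}
Let $(f_\la)_{\la\in\La}$ satisfy \eqref{hyp}, with $\La$ simply connected. The following are equivalent:
\begin{enumerate}
\item[(A)] $\Tb=0$;
\item[(B)] the mass of $[\B_n]$ is $O(\delta^n)$ on compact sets;
\item[(C)] there is a measurable holomorphic motion over $\La$;
\item[(D)] the repelling cycles are asymptotically stable;
\item[(E)] $\La$ contains no Misiurewicz parameter.
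\end{enumerate}
In any family, $\supp\Tb$ is therefore the closure of the set of Misiurewicz parameters.
\end{thm}

We call a family \emph{stable} when $\Tb=0$. For endomorphisms this is the notion of \cite{BBD}, and it amounts to the pluriharmonicity of the sum $L(\la)$ of the Lyapunov exponents of $\mu_\la$. With indeterminacy points, both directions of that criterion fail.

\begin{thm}\label{ThmLyap}
In a stable family, $-L$ is plurisubharmonic. There is a stable family on $\Pj^2$ for which $L$ is not harmonic, and a non-stable one for which $L$ is constant.
\end{thm}

Let us state the limits of Theorem~\ref{Main}. As in \cite{BBD}, avoiding the singular values is part of the definition of a motion. We do not claim that this condition is independent of the birational model or of the iterate chosen in \eqref{hyp}. Condition (D) concerns asymptotically all cycles and not each of them.

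We will use webs, that is probability measures on spaces of graphs, which come from \cite{BBD,BB}. From \cite{BB} we also take the use of plurisubharmonicity to make the contraction of inverse branches uniform in the parameter. The contraction and closing arguments go back to Briend and Duval \cite{BD1}, and the counting of inverse branches to \cite{BD2,DNT}. For holomorphic maps, webs were built from preimages in \cite{Bi,BBr}, Misiurewicz parameters were found on Cantor repellers in \cite{BBD}, and push-forwards of divisors were used to define heights in \cite{In}.

The arguments of \cite{BBD,BB} rest on the Green function, which makes graphs in the Julia set a normal family, and on the plurisubharmonicity of $L$. Neither is available here. We use instead the fact that the complement of $S$ is affine in each fibre. Along a graph avoiding $S$, a single plurisubharmonic function then controls both normality and the distance to the singular values.

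\section{The bifurcation current}\label{SecCurrent}

This section sets up the notation and proves Theorem~\ref{ThmCurrent}. We work over a small ball $U\subset\La$. Constants denoted $C$ or $c$ are locally uniform in $\la$, and $\omega$ is the Fubini--Study form.

\subsection{Singular values and push-forward}

Let $\Gamma\subset\La\times\Pj^k\times\Pj^k$ be the closure of the graph of $f$, which is irreducible. The projection $\pi:\Gamma\to\La\times\Pj^k$, $(\la,x,z)\mapsto(\la,z)$, is proper and has generic degree $D$. The set $E$ of points with an infinite fibre has codimension at least $2$.

Outside $E$, the normalization of $\Gamma$ is a finite branched covering. By purity its branch locus is a hypersurface, and we let $\B_0$ be its closure. Near a point outside $\B_0\cup E$, the set $\Gamma$ is thus the union of the graphs of $D$ holomorphic maps. These are the branches. They may meet each other and may fail to be injective in $z$.

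We call $(\la,z)$ \emph{ordinary} if $z$ has $D$ distinct preimages outside $I$ at which $f_\la$ is a local biholomorphism. This is an open condition. For each $\la$ it holds outside a hypersurface of $\Pj^k$, and it implies $(\la,z)\notin\B_0\cup E$.

By a \emph{form} we mean a homogeneous polynomial $Q(\la,z)$ with coefficients holomorphic on $U$, such that $Q(\la,\cdot)\not\equiv0$ for all $\la$. The hypersurface $\B_0$ is defined by a form $B_0$ of degree $b$. We have $b\ge1$, because $(U\times\Pj^k)\setminus E$ is simply connected, $\Gamma$ is irreducible and $D\geq 2$.

Consider the irreducible hypersurface of those $(\la,z,\xi)$ for which the linear form $\xi$ vanishes at a point of the fibre of $\pi$ over $(\la,z)$. Its equation $\Phi(\la,z,\xi)$ has degree $\delta$ in $z$ and $D$ in $\xi$. It vanishes for all $\xi$ exactly on $E$. Elsewhere
\[\Phi(\la,z,\xi)=\prod_{i=1}^D\xi(x_i),\]
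where $x_1,\dots,x_D\in\C^{k+1}\setminus\{0\}$ represent the points of the fibre. For a form $Q$ we set
\[NQ(\la,z):=\prod_{i=1}^DQ(\la,x_i).\]
This does not depend on the factorization. It is holomorphic outside $\B_0\cup E$ and locally bounded, so it is a form, of degree $\delta\deg Q$. It vanishes on $E$ if $\deg Q\ge1$.

We define $\B_n$ as the divisor of $B_n:=N^nB_0$. The set $S$ is the zero set of $H:=B_0B_1$, and it contains $\B_0\cup E$. Let $q:=\deg H$.

Put $[Q]:=\log(|Q|/|z|^{\deg Q})$ and $\|Q\|:=\max_{|z|=1}|Q|$. Normalized $\omega$-psh functions form a compact set, so
\begin{equation}\label{compact}
\int_{\Pj^k}\big(\log\|Q\|-[Q]\big)\,\omega^k\le C\deg Q .
\end{equation}
The function $h:=\log(\prod_i|x_i|/|z|^\delta)$ is, up to a constant, the mean of $[\Phi(\cdot,\cdot,\xi)]$ over $|\xi|=1$. It is therefore quasi-psh in $z$ and bounded from above. We have
\begin{equation}\label{norm}
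[NQ](\la,z)=\sum_i[Q](\la,x_i)+h(\la,z)\deg Q .
\end{equation}
Iterating this and using $\delta<D$, we get, for $z$ outside a hypersurface,
\begin{equation}\label{iter}
\sum_{x\in f_\la^{-n}(z)}[Q](\la,x)\ \ge\ [N^nQ](\la,z)-CD^n\deg Q .
\end{equation}

\subsection{Potentials}

The divisor of $\Phi(\la,\cdot,\xi)$ dominates the push-forward of $\{\xi=0\}$ by $f_\la$. Hence the $(k-1)$-th dynamical degree of every $f_\la$ is at most $\delta$, and the following known results apply.

\begin{thm}[\cite{RS,G,DS,DT,DNT}]\label{Known}
Quasi-psh functions are $\mu_\la$-integrable. The measure $\mu_\la$ is invariant and mixing, it satisfies $f_\la^*\mu_\la=D\mu_\la$, and its Lyapunov exponents are at least $\frac12\log(D/\delta)$. For $z$ outside a countable union of proper algebraic sets, $D^{-n}(f_\la^n)^*\delta_z\to\mu_\la$. The isolated periodic points of period $n$ number $D^n+o(D^n)$ and equidistribute to $\mu_\la$.
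\end{thm}

\begin{prop}\label{PropPot}
For every form $Q$ there is a continuous psh function $P_Q$ on $U$ such that
\begin{equation}\label{speed}
\big|\log\|N^nQ\|-D^nP_Q\big|\le C\delta^n\deg Q\qquad(n\ge0).
\end{equation}
There is a continuous function $a$ on $U$, independent of $Q$, such that
\begin{equation}\label{integral}
P_Q(\la)=\int[Q]\,d\mu_\la+a(\la)\deg Q .
\end{equation}
Moreover $\la\mapsto\mu_\la$ is weakly continuous.
\end{prop}

\begin{proof}
By \eqref{norm}, $\log\|NQ\|\le D\log\|Q\|+C\deg Q$. Near an ordinary point, $h$ is bounded and the branches are injective in $z$ with Jacobians bounded from below. Averaging \eqref{norm} over a small ball there and using \eqref{compact}, we get $\log\|NQ\|\ge D\log\|Q\|-C\deg Q$. Summing these estimates shows that the continuous psh functions $D^{-n}\log\|N^nQ\|$ converge to a limit $P_Q$ satisfying \eqref{speed}.

Fix $\la$, set $a(\la):=(D-\delta)^{-1}\int h\,d\mu_\la$, and let $R(Q)$ be the right-hand side of \eqref{integral}. Integrating \eqref{norm} gives $R(NQ)=D\,R(Q)$. Since $\mu_\la$ integrates all $\omega$-psh functions, it is bounded on the compact set of normalized ones. So $|R(Q)-\log\|Q\||\le C_\la\deg Q$. Applying this to $N^nQ$ yields $R(Q)=P_Q(\la)$.

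For $Q$ of fixed degree with constant coefficients, $P_Q(\la)$ is jointly continuous in $(\la,Q)$. Averaging \eqref{integral} over the unit linear forms shows that $a$ is continuous. Thus $\int[Q]\,d\mu_\la$ is jointly continuous as well.

Let $\varphi=\psi(z,\bar z)/|z|^{2n}$, with $\psi$ real of bidegree $(n,n)$. For small $t$ we can write $|z|^{2n}+t\psi=\sum|Q_j|^2$, where the $Q_j$ form a basis of the polynomials of degree $n$. Averaging over $Q=\sum c_jQ_j$ with $|c|=1$ shows that $\int\log(1+t\varphi)\,d\mu_\la$ is continuous. We divide by $t$ and let $t\to0$. The functions $\varphi$ are dense in $C(\Pj^k,\mathbb R)$, so the last assertion follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmCurrent}]
Let $P:=P_{B_0}$. Changing the equations $B_0$ and $\Phi$ adds a pluriharmonic function to $P$, so $\Tb:=dd^cP$ is globally defined. By \eqref{compact} and \eqref{speed},
\begin{equation}\label{L1}
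\big\|[B_n]-D^nP\big\|_{L^1_{\rm loc}(U\times\Pj^k)}=O(\delta^n).
\end{equation}
This gives the convergence of $D^{-n}[\B_n]$. As $P_{B_1}=DP$ and $\deg B_1=\delta b$, formula \eqref{integral} gives $(D-\delta)P=\int([B_1]-\delta[B_0])\,d\mu_\la$, which is \eqref{formula}.
\end{proof}

Estimate \eqref{L1} also proves the equivalence of (A) and (B).

\begin{lem}\label{LemConv}
Suppose that a probability measure on holomorphic maps $U\to\Pj^k$ avoiding $S$ projects to $\mu_\la$ under $\gamma\mapsto\gamma(\la)$, for almost every $\la$. Then $\Tb=0$ on $U$.
\end{lem}

\begin{proof}
The function $\log|B_1/B_0^\delta|$ is pluriharmonic along each such graph. Its $L^1(\mu_\la)$-norm is locally bounded, by Proposition~\ref{PropPot}. By Fubini's theorem, the continuous potential in \eqref{formula} agrees almost everywhere with a pluriharmonic function.
\end{proof}

In particular (C) implies (A).

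\section{From the bifurcation current to holomorphic motions}

We first build webs where $\Tb$ vanishes. We then state the contraction estimate for their inverse branches, and deduce from it the rest of Theorem~\ref{Main}.

Call a holomorphic map $\gamma$ from a simply connected parameter domain to $\Pj^k$ \emph{regular} if it avoids $S$. Composing it with the branches gives $D$ holomorphic maps, its \emph{preimages}, which depend continuously on $\gamma$. Over a ball, $\gamma$ has a lift $\tilde\gamma$ to $\C^{k+1}$ with $H(\la,\tilde\gamma(\la))=1$. The function
\[v_\gamma(\la):=\log|\tilde\gamma(\la)|=-\tfrac1q[H](\la,\gamma(\la))\]
is psh, and it is bounded from below independently of $\gamma$. By Montel's theorem, a set of regular maps on which $v_\gamma$ is locally uniformly bounded is relatively compact \emph{among regular maps}.

\begin{defn}
A \emph{web} is a probability measure $\M$ on regular maps such that
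\begin{itemize}
\item[1)] the evaluation $\gamma\mapsto\gamma(\la)$ sends $\M$ to $\mu_\la$, for every $\la$;
\item[2)] if $\gamma$ has law $\M$, then a uniformly chosen preimage of $\gamma$ has law $\M$.
\end{itemize}
\end{defn}

\subsection{Existence of webs}

\begin{prop}\label{PropWeb}
If $\Tb=0$ near $\la_0$, there is a web over a ball centered at $\la_0$.
\end{prop}

\begin{proof}
Let $s=\dim\La$, take $\la_0=0$, and write $U_r$ for the ball of radius $r$. The function $P_H=(1+D)P$ is pluriharmonic. After multiplying $H$ by a non-vanishing function of $\la$, we may assume that $P_H=0$.

Fix $\rho\in(\delta,D)$. By \eqref{compact} and \eqref{speed}, the series $\sum\rho^{-n}|[N^nH](0,\cdot)|$ is integrable on $\Pj^k$. Hence, for almost every unit vector $z_0$, the functions $b_n(\la):=N^nH(\la,z_0)$ satisfy
\begin{equation}\label{bn}
\log|b_n|\le C\delta^n\ \text{ near }0,\qquad\log|b_n(0)|\ge-C\rho^n .
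\end{equation}
By Fubini's theorem we may also assume that, for almost every $\la$, the iterated preimages of $z_0$ are ordinary and equidistribute to $\mu_\la$.

Let $\nu_n(r)$ be $r^{2-2s}$ times the volume of the divisor of $b_n$ in $U_{2r}$. It increases with $r$, and for each $n$ it vanishes when $r$ is small. By \eqref{bn} and Jensen's formula it is $O(\rho^n)$. Therefore
\begin{equation}\label{small}
\sum_n(n+2)^{4s}D^{-n}\nu_n(r)\longrightarrow0\qquad(r\to0).
\end{equation}

Set $r_n:=r(n+2)/(n+1)$. We define by induction lists $\mathcal G_n$ of holomorphic maps on $U_{r_n}$. The list $\mathcal G_0$ consists of the constant $z_0$. We let $\mathcal G_n^*$ be the members of $\mathcal G_n$ which are regular on $U_{r_{n+1}}$, and $\mathcal G_{n+1}$ the list of all their preimages.

If $\gamma$ is regular and $Q$ is a form, then $NQ$ evaluated on a lift of $\gamma$ is a unit times the product of the values of $Q$ on lifts of its preimages. By induction, $b_n$ is divisible on $U_{r_n}$ by $\prod_{\gamma\in\mathcal G_n}H(\la,\tilde\gamma(\la))$, for any choice of lifts. By Lelong's inequality, each $\gamma\in\mathcal G_n\setminus\mathcal G_n^*$ contributes at least $c(r_n-r_{n+1})^{2s-2}$ to the volume of the divisor of $b_n$. Thus
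\[\#(\mathcal G_n\setminus\mathcal G_n^*)\le C(n+2)^{4s}\nu_n(r).\]
By \eqref{small} we can fix $r$ so that $\#\mathcal G_n^*\ge D^n/2$ for all $n$ and $\#\mathcal G_n^*/\#\mathcal G_n\to1$. Let $\M_n$ be the uniform measure on $\mathcal G_n^*$, restricted to $U_r$.

Choose $C_1\ge[H]$. For almost every $\la$, the values of the members of $\mathcal G_n^*$ are distinct points of $f_\la^{-n}(z_0)$. So \eqref{iter} gives
\[\sum_{\gamma\in\mathcal G_n^*}\big(C_1+qv_\gamma(\la)\big)\le CD^n-\log|b_n(\la)| .\]
By \eqref{bn} and the submean inequality, the integral of the right-hand side over $U_r$ is $O(D^n)$. The functions $C_1+qv_\gamma$ are psh and non-negative. Hence, for each compact $K\subset U_r$, the $\M_n$-mean of $\sup_Kv_\gamma$ is bounded. The sequence $(\M_n)$ is therefore tight on the space of regular maps.

Let $\M$ be a limit of its Ces\`aro means. Taking a random preimage sends $\M_n$ to a measure whose total variation distance to $\M_{n+1}$ tends to $0$. So $\M$ satisfies 2). For almost every $\la$, the projection of $\M$ at $\la$ is at most $2\mu_\la$. It is $f_\la$-invariant by 2), so it equals $\mu_\la$ by ergodicity. Both measures depend continuously on $\la$, which gives 1).
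\end{proof}

\subsection{Iterated inverse branches}

A web defines a stationary Markov chain $\hat\gamma=(\gamma_0,\gamma_1,\dots)$, in which $\gamma_0$ has law $\M$ and $\gamma_{j+1}$ is a uniformly chosen preimage of $\gamma_j$. We write $\mathbf P$ for its law and $\sigma$ for the shift. For each $\la$, the sequence $(\gamma_j(\la))$ is a backward orbit distributed according to the natural extension of $\mu_\la$.

Let $G_n$ be the branch of order $n$ sending $\gamma_0$ to $\gamma_n$ along the chain. For a compact set $K$ of parameters, put
\[T_K(\gamma,\eta):=\{(\la,z):\la\in K,\ d(z,\gamma(\la))<\eta\},\qquad d_K(\gamma,\gamma'):=\sup_Kd(\gamma,\gamma').\]
The following estimate will be proved in Section~\ref{SecContr}.

\begin{thm}\label{ThmContr}
Let $\M$ be a web, $K$ a compact set of parameters, $\la_0\in K$ and $\chi:=\frac14\log(D/\delta)$. For almost every $\hat\gamma$ there are $\eta>0$ and $C>0$, depending measurably on $\hat\gamma$, such that for all $n\ge0$:
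\begin{itemize}
\item[1)] $G_n$ is defined on $T_K(\gamma_0,\eta)$, and its image avoids $S$;
\item[2)] $G_n$ is $Ce^{-\chi n}$-Lipschitz in $z$ on this tube;
\item[3)] over $\la_0$, the image of $G_n$ consists of ordinary points.
\end{itemize}
The same holds with $\La$ replaced by the point $\la_0$ and $\M$ by $\mu_{\la_0}$.
\end{thm}

\subsection{Uniqueness of webs and existence of motions}

\begin{prop}\label{PropUniq}
There is at most one web over a given parameter domain. For every $\la_0$, evaluation at $\la_0$ is injective on a set of full measure.
\end{prop}

\begin{proof}
Let $\M$ and $\M'$ be webs, and disintegrate them over $\mu_{\la_0}$ by evaluation at $\la_0$. Choose $x$ with law $\mu_{\la_0}$, and then $\gamma_0$ and $\gamma_0'$ independently with laws $\M_x$ and $\M'_x$. Choose a random backward orbit of $x$, and pull both graphs back along it.

For almost every $y$, property 2) of webs shows that $\M_y$ is the image of $\M_{f_{\la_0}(y)}$ under the branch leading to $y$. The same holds for $\M'$. So all the pairs $(\gamma_n,\gamma_n')$ have the same law.

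Let $\epsilon>0$. As $\gamma_0(\la_0)=\gamma_0'(\la_0)$, there is a closed ball $K$ around $\la_0$ such that, with probability at least $1-\epsilon$, the graph of $\gamma_0'$ over $K$ lies in the tube given by Theorem~\ref{ThmContr}. On this event $\gamma_n'=G_n\circ\gamma_0'$ over $K$, so $d_K(\gamma_n,\gamma_n')\to0$. By equality of the laws, $d_K(\gamma_0,\gamma_0')=0$ with probability at least $1-\epsilon$.

The identity theorem now gives $\gamma_0=\gamma_0'$ almost surely. Hence $\M_x=\M'_x$, and this measure is a Dirac mass.
\end{proof}

\begin{proof}[Proof of {\rm(A)}$\Rightarrow${\rm(C)}]
Choose a countable basis of $\La$ made of balls carrying webs. By Proposition~\ref{PropUniq}, the web of a ball restricts to the web of any smaller ball. There are only countably many finite chains of balls, so almost every germ at $\la_0$ can be continued along every path. By the monodromy theorem these germs extend to $\La$, and they define a web $\M$ over $\La$.

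Let $\gamma_x$ be the element of this web with value $x$ at $\la_0$. By Proposition~\ref{PropUniq}, the map $x\mapsto\gamma_x(\la)$ is an isomorphism of measure spaces. It conjugates the dynamics, because $f_\la(\gamma_1(\la))=\gamma_0(\la)$ almost surely for each $\la$.
\end{proof}

\subsection{Repelling cycles}

\begin{lem}\label{LemClose}
In the setting of Theorem~\ref{ThmContr}, assume that $K$ has non-empty interior in the parameter space, and let $\epsilon>0$. There are $\eta>0$, disjoint compact sets $A_1,\dots,A_m$ of graphs, each of positive measure and $d_K$-diameter less than $\eta$, elements $\alpha_i\in A_i$, and numbers $c_i>0$ with $\sum c_i>1-\epsilon$, with the following property.

For $n$ large, there are at least $c_iD^n$ branches of order $n$ on $T_K(\alpha_i,4\eta)$ whose images over $\la_0$ are pairwise disjoint. Each of them is $o(1)$-Lipschitz in $z$ and has its image within $o(1)$ of a graph of $A_i$. All intermediate images avoid $S$ and are ordinary over $\la_0$.
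\end{lem}

\begin{proof}
Choose an event $\Omega$, of probability greater than $1-\epsilon/3$, on which Theorem~\ref{ThmContr} holds with a uniform radius $5\eta$ and a uniform constant. Choose the sets $A_i$ with total measure greater than $1-\epsilon/3$. Discard those for which $p_i:=\mathbf P(\Omega\cap\{\gamma_0\in A_i\})$ vanishes.

By Proposition~\ref{PropUniq}, the chain is isomorphic to its evaluation at $\la_0$, so it is mixing. Hence
\[\mathbf P\big(\Omega\cap\{\gamma_0\in A_i,\ \gamma_n\in A_i\}\big)\longrightarrow p_i\,\M(A_i).\]
Every chain in this event provides a branch with the required size and image. The probability that $\gamma_0\in A_i$ and that the chain follows a prescribed branch over $\la_0$ is at most $D^{-n}\M(A_i)$. We thus obtain at least $(p_i-o(1))D^n$ distinct branches. Over $\la_0$ they are local inverses of $f_{\la_0}^n$ on the same ball, so their images are disjoint. It remains to take $c_i$ slightly smaller than $p_i$.
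\end{proof}

\begin{proof}[Proof of {\rm(A)}$\Leftrightarrow${\rm(D)}]
Assume (A). Apply Lemma~\ref{LemClose} to the web over $\La$, with $K=\overline{\La'}$ and $\la_0\in\La'$. Each branch contracts its tube into itself, so it fixes a repelling graph of period $n$.

Graphs obtained from the same $A_i$ differ at $\la_0$. Graphs obtained from different sets $A_i$ are distinct for large $n$, since these sets are at positive distance from each other. All the graphs lie within $o(1)$ of the compact set $\bigcup A_i$, so they form a normal family. This proves (D).

Assume (D), and let $\La'$ be a ball. For each $j\geq1$, (D) with $\epsilon=1/j$ provides finite sets of repelling graphs of period $n$, for $n\geq n_j$. Let $\mathcal C_n$ be the union of these sets over the $j\le n$ with $n_j\le n$. For almost every $\la$, the values of the members of $\mathcal C_n$ are distinct isolated periodic points. By Theorem~\ref{Known}, $\#\mathcal C_n=D^n+o(D^n)$ and these values equidistribute to $\mu_\la$.

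The uniform measures on the sets $\mathcal C_n$ are then tight, and any limit projects to $\mu_\la$ for almost every $\la$. By Hurwitz's theorem, a limit graph either avoids $S$ or is contained in $S$. The second case has probability zero, because $\mu_\la$ does not charge hypersurfaces. We conclude by Lemma~\ref{LemConv}.
\end{proof}

\subsection{Misiurewicz parameters}

\begin{proof}[Proof of {\rm(A)}$\Rightarrow${\rm(E)}]
For almost every graph of the web, all iterated preimages are regular. Consequently this graph and all its iterated preimages avoid every $\B_n$.

Let $x(\la)$ be a repelling periodic point near $\la_0$, with orbit outside $I$ and $x(\la_0)\in\supp\mu_{\la_0}$. Choose such a graph $\gamma$ with $\gamma(\la_0)$ close to $x(\la_0)$. Pulling $\gamma$ back along the cycle, we obtain iterated preimages which converge to $x$ uniformly near $\la_0$. By Hurwitz's theorem, the graph of $x$ is, near $\la_0$, either disjoint from $\B_n$ or contained in it.
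\end{proof}

The implication (E)$\Rightarrow$(A) is a consequence of the next statement.

\begin{prop}\label{PropMis}
Every $\la_0$ has a neighbourhood $U$ on which there are holomorphic repelling periodic points $x_n(\la)\in\supp\mu_\la$, with orbits outside $I$, such that
\[D^{-n}[B_n](\la,x_n(\la))\longrightarrow P\quad\text{in }L^1_{\rm loc}(U).\]
The points $x_n(\la)$ stay in a fixed bounded subset of an affine chart.
\end{prop}

Indeed, we may then lift the $x_n$ holomorphically with bounded norms. If $\Tb\ne0$ on $U$, the function $B_n(\la,x_n(\la))$ must have zeros in $U$ for large $n$, and it is not identically zero. These zeros are Misiurewicz parameters.

\begin{proof}
Fix $\kappa>\log\delta/\log\frac{D+\delta}{2\delta}$. Then fix $\theta\in(\frac{D+\delta}2,D)$ so close to $D$ that $(D/\theta)^\kappa\delta<D$.

We apply Lemma~\ref{LemClose} to the single parameter $\la_0$. It gives small concentric balls $W''\Subset W'\Subset W$ with $\mu_{\la_0}(W'')>0$ and, for some large $\ell$, at least $\theta^\ell$ branches of order $\ell$. These branches contract $W$ into $W''$, have disjoint images, and pass through ordinary points only. They persist over a small ball $U$ around $\la_0$, and we may assume that $\mu_\la(W'')>0$ on $U$.

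Let $t$ be the least multiple of $\ell$ with $t\ge\kappa n$. By composition we obtain a set $\mathcal W$ of at least $\theta^t$ branches of order $t$. Each $g\in\mathcal W$ has a fixed point $x_g(\la)\in W''$, which is holomorphic in $\la$ and repelling for $f_\la^t$. It lies in $\supp\mu_\la$, since that set meets $W''$ and is invariant under the branches.

Fix $\la\in U$ and put $u:=\log\|B_n\|-[B_n]\ge0$. On $W$, the polynomial $N^tB_n$ is divisible by the product of the functions $B_n\circ g$, $g\in\mathcal W$, and it has degree $b\delta^{n+t}$. By Lelong's inequality, the proportion of $g\in\mathcal W$ for which $B_n\circ g$ vanishes somewhere in $W'$ is at most $C\delta^{n+t}\theta^{-t}$. This tends to $0$ by the choice of $\kappa$.

Next, \eqref{iter}, \eqref{compact} and \eqref{speed} give
\[\sum_{g\in\mathcal W}\int_Wu\circ g\ \omega^k\le\int_{\Pj^k}\sum_{x\in f_\la^{-t}(z)}u(x)\ \omega^k(z)\le CD^t\delta^n .\]
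The mean of $\int_Wu\circ g\,\omega^k$ over $\mathcal W$ is therefore at most $C(D/\theta)^t\delta^n=o(D^n)$.

If $B_n\circ g$ has no zero in $W'$, then $u\circ g$ differs there from a pluriharmonic function by $O(\delta^n)$. The mean value property at the fixed point gives
\[u(x_g(\la))\le C\int_Wu\circ g\,\omega^k+C\delta^n .\]
So $u(x_g(\la))=o(D^n)$ for a proportion $1-o(1)$ of the branches $g$, uniformly in $\la$ after shrinking $U$.

By Fubini's theorem, we can choose one $g$ for each $n$ so that $D^{-n}u(x_g(\la))\to0$ in measure on $U$. Set $x_n:=x_g$. By \eqref{speed}, $D^{-n}[B_n](\la,x_n(\la))\to P$ in measure. Up to errors $O((\delta/D)^n)$, these functions are psh and uniformly bounded from above, so they converge in $L^1_{\rm loc}$.
\end{proof}

This completes the proof of Theorem~\ref{Main}, assuming Theorem~\ref{ThmContr}.

\section{Lyapunov exponents}

This section is devoted to the proof of Theorem~\ref{ThmLyap}.

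\subsection{Stable families}

Consider a web over a ball. The Fubini--Study Jacobian of $G_1$ at $\gamma_0(\la)$ has modulus
\[|J(\la)|\,e^{(k+1)(v_{\gamma_0}(\la)-v_{\gamma_1}(\la))},\]
where $J$ is holomorphic. The variables $v_{\gamma_0}(\la)$ and $v_{\gamma_1}(\la)$ have the same finite mean, so $-L=\int\log|J|\,d\mathbf P$. On compact sets, $\log|J|$ has an integrable upper bound, by Lemma~\ref{LemStep} and \eqref{Vint} below. Hence $-L$ is psh.

\subsection{A stable family whose Lyapunov function is not harmonic}

For $|\la|<2$, let
\[f_\la(z,w)=\Big(z^3,\ 1+\frac{100\,w^2}{(z-\la)^2}\Big).\]
Here $\delta=5$ and $D=6$. The preimages of $(z',w')$ are given by $z^3=z'$ and $w=\pm\frac1{10}(z-\la)\sqrt{w'-1}$.

On $Y:=\{\frac12<|z|<2,\ |w|<\frac12\}$ these formulas define six local holomorphic branches. They map $Y$ into itself, because $\frac1{10}(2^{1/3}+2)\sqrt{3/2}<\frac12$. So no $\B_n$ meets $\La\times Y$, and $\Tb=0$ by Theorem~\ref{ThmCurrent}.

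The measure $\mu_\la$ is carried by $\overline Y$, and its first marginal is the Haar measure of the unit circle. The Jacobian of $f_\la$ has modulus $60|z|^2|w'-1|^{1/2}/|z-\la|$. Therefore
\[L(\la)=\log60-\log^+|\la|+\tfrac12\int\log|w-1|\,d\mu_\la .\]
The graphs of the web stay in $\overline Y$, so the last integral is harmonic in $\la$. Thus $L$ is not harmonic near the unit circle, where the indeterminacy point $(\la,0)$ crosses the support of $\mu_\la$.

\subsection{A bifurcating family whose Lyapunov function is constant}

For $\la\in\C$, let
\[f_\la(z,w)=\big(z^2,\ (z-\la)w^2\big).\]
Here $\delta=3$ and $D=4$. The map multiplies $dz\wedge dw/(zw)$ by $4$, and $\log|z|$ and $\log|w|$ are $\mu_\la$-integrable. So $L\equiv\log4$.

Suppose that the family is stable over a disc $U$ meeting the unit circle. The first marginal of each $\mu_\la$ is again the Haar measure. The first coordinate of almost every graph of the web then has modulus $1$ on a dense subset of $U$. It is therefore constant, and this constant is uniformly distributed on the circle. With positive probability it equals $\la_1^2$ for some $\la_1\in U$.

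Now the preimages of $(z',w')$ satisfy $z^2=z'$ and $w^2=w'/(z-\la)$. So the hypersurface $\{z'=\la^2\}$ is contained in $\B_0$, and the graphs above meet it. This contradiction shows that $\supp\Tb$ contains the unit circle. \qed

\section{Contraction of inverse branches}\label{SecContr}

We finally prove Theorem~\ref{ThmContr}. By a finite covering, we may assume that $K$ lies in a ball $U$ over which $H$ is defined. The proof applies unchanged to a single parameter.

\subsection{Size of one branch}

Set $\tau(\la,z):=\min(1,e^{[H](\la,z)})$.

\begin{lem}\label{LemStep}
There are $c,C>0$ such that, for $\la\in K$ and $\tau=\tau(\la,z)>0$, the ball of center $z$ and radius $c\tau$ in the fibre over $\la$ avoids $S$. In the unitary affine charts centered at $z$ and $g(z)$, each branch $g$ satisfies $\|Dg\|\le C/\tau$ and $\|D^2g\|\le C/\tau^2$ on this ball.
\end{lem}

\begin{proof}
The first assertion holds because $e^{[H]}$ is uniformly Lipschitz in $z$.

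By \eqref{norm}, $[H]\le bh+C$. Hence, for $|z|=1$, the coefficient vector of $\Phi(\la,z,\cdot)$ has norm at least $c\tau$. This vector is Lipschitz in $z$. Its projective class therefore moves by less than any prescribed amount on a ball of radius $2c\tau$, provided $c$ is small.

An unordered $D$-tuple of points of $\Pj^k$ is a uniformly continuous function of the class of the corresponding product of linear forms. So each branch maps this ball into a union of $D$ very small balls. By connectedness its image has diameter less than $1/10$, and Cauchy's estimates conclude.
\end{proof}

Let $V(\gamma):=\sup_{\la\in K}\log(1/\tau(\la,\gamma(\la)))$. The $\M$-mean of $v_\gamma(\la)$ is $-\frac1q\int[H]\,d\mu_\la$, which is continuous in $\la$ by Proposition~\ref{PropPot}. The functions $v_\gamma$ are psh and uniformly bounded from below. So the submean inequality gives
\begin{equation}\label{Vint}
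\int V\,d\M<\infty,\qquad\text{and hence}\qquad V(\gamma_n)=o(n)\ \text{ almost surely.}
\end{equation}
This holds for every compact $K\subset U$.

\subsection{A uniform Lyapunov exponent}

Let $A_n(\la)$ be the derivative of $G_n(\la,\cdot)$ at $\gamma_0(\la)$. Its norm is taken for the Fubini--Study metric.

\begin{lem}\label{LemExp}
Almost surely, $\limsup_n\frac1n\sup_K\log\|A_n\|\le-2\chi$.
\end{lem}

\begin{proof}
Locally, lift $G_n$ to a holomorphic map $\tilde G$, homogeneous of degree $0$, which sends $\tilde\gamma_0$ to $\tilde\gamma_n$. The linear map $\zeta\mapsto D_z\tilde G(\zeta)\wedge\tilde\gamma_n$ depends holomorphically on $\la$, and its norm is $\|A_n\|\,|\tilde\gamma_n|^2/|\tilde\gamma_0|$. Therefore
\[w_n:=\log\|A_n\|+2v_{\gamma_n}-v_{\gamma_0}\]
is psh on $U$.

By Lemma~\ref{LemStep}, \eqref{Vint} and Birkhoff's theorem, the functions $w_n/n$ are almost surely locally uniformly bounded from above. For each fixed $\la$, Theorem~\ref{Known} and Oseledets' theorem give $\limsup w_n(\la)/n\le-2\chi$ almost surely. By Fubini's theorem, almost every chain satisfies this inequality for almost every $\la$.

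The submean inequality and Fatou's lemma then give $\limsup\frac1n\sup_Kw_n\le-2\chi$. Since $v_{\gamma_n}$ is bounded from below, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmContr}]
By Lemma~\ref{LemExp}, the quantity
\[M(\hat\gamma):=\sup_{n\ge0}\ e^{\chi n}\sup_K\|A_n\|\]
is almost surely finite, and it is at least $1$. The chain rule gives
\[\log M-\log M\circ\sigma\le\chi+\log^+\sup_K\|A_1\|,\]
and the right-hand side is integrable. By Birkhoff's theorem, $\frac1n\log M\circ\sigma^n$ has a limit almost surely. By Poincar\'e recurrence this limit is $0$.

Put $\epsilon=\chi/4$. For almost every chain there is thus a constant $C$ such that, for all $j$,
\[M(\sigma^{j}\hat\gamma)\le Ce^{\epsilon j}\qquad\text{and}\qquad e^{V(\gamma_j)}\le Ce^{\epsilon j}.\]

Fix $\la\in K$ and a point $z$ near $\gamma_0(\la)$. Let $\zeta_j$ be the coordinate of $G_j(\la,z)$ in a unitary affine chart centered at $\gamma_j(\la)$. As long as $|\zeta_j|\le ce^{-\epsilon j}$, Lemma~\ref{LemStep} shows that $\zeta_{j+1}$ is defined. It also shows that $\zeta_{j+1}$ differs from its linear part in $\zeta_j$ by $O(e^{2\epsilon j}|\zeta_j|^2)$. Summing these errors, we get
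\[|\zeta_n|\le Me^{-\chi n}|\zeta_0|+C'\sum_{j<n}e^{-\chi(n-j)}e^{3\epsilon j}|\zeta_j|^2 .\]

Since $3\epsilon<\chi$, induction gives $|\zeta_n|\le2Me^{-\chi n}|\zeta_0|$ for all $n$, provided $|\zeta_0|$ is smaller than a positive number which depends on the chain but not on $\la$. This proves 1). Assertion 2) follows from Cauchy's estimates on a tube of half the radius.

The non-ordinary points over $\la_0$ lie in a hypersurface $\{Q=0\}$, and $[Q]$ is $\mu_{\la_0}$-integrable. So, almost surely, the distance from $\gamma_j(\la_0)$ to this hypersurface is at least $ce^{-\epsilon j}$ for some $c>0$. Reducing $\eta$ once more gives 3).
\end{proof}

\end{document}
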